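\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\mnu}{\mathcal{M}_\nu}
\newcommand{\zz}{\mathbb{Z}}

\allowdisplaybreaks

\begin{document}

\title{\LARGE Minimal scotogenic model for co-bimaximal mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that softly broken symmetries can enforce co-bimaximal mixing,
\textit{i.e.}\ $\theta_{23} = 45^\circ$ and $\delta = \pm \pi/2$,
in a lepton sector that differs from the original scotogenic one by a single field,
a vector-like charged lepton without Yukawa couplings.
One Higgs doublet then suffices,
instead of the three used by Ferreira, Grimus, Jur\v{c}iukonis, and Lavoura.
The muon and the $\tau$ have equal Yukawa couplings;
their masses differ because the muon mixes with the new lepton,
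through an angle that is fixed by the masses.
We prove that the pattern of soft breaking is stable under renormalization
and that, if the charged-lepton masses arise at the tree level,
no smaller addition can enforce co-bimaximal mixing.
We compute in closed form the correction to $\theta_{23}$ and $\delta$
due to the dark sector.
The $125\,\mathrm{GeV}$ scalar is the Standard Model one,
and the other scalars may be very heavy while all quartic couplings are small.
Two extensions to the quark sector
allow for arbitrary quark masses and mixing.
By contrast,
we find that the quark sector fitted in the three-doublet model
obeys a sum rule which the present data violate.
\end{abstract}

\newpage

\section{Introduction}

Now that $\theta_{12}$ and $\theta_{13}$ are known at the percent level,
the open questions in lepton mixing concern $\theta_{23}$ and $\delta$.
Both are predicted if the Majorana mass matrix of the light neutrinos,
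in the flavour basis,
satisfies~\cite{HS,GL2003}
\be
\label{sms}
S \mnu S = \mnu^\ast,
\qquad
S = \begin{pmatrix} 1&0&0 \\ 0&0&1 \\ 0&1&0 \end{pmatrix}.
\ee
For non-degenerate masses,
the mixing matrix then has the entries~\cite{GL2003}
\be
\label{u}
U_{ej} = u_j \epsilon_j, \qquad
U_{\mu j} = w_j \epsilon_j, \qquad
U_{\tau j} = w_j^\ast \epsilon_j,
\ee
with real $u_j$ and $\epsilon_j^2 = \pm 1$.
This is called co-bimaximal mixing~\cite{ma2015}.
It means that
\begin{enumerate}
\item $\theta_{23} = 45^\circ$;
\item $\cos\delta = 0$, since $\theta_{13} \neq 0$;
\item neutrinoless $\beta\beta$ decay involves signs but no phases.
\end{enumerate}
The values $\theta_{23} = 45^\circ$ and $\delta = -\pi/2$
lie in the current $3\sigma$ ranges for both mass orderings~\cite{nufit}.

The obstacle to deriving equation~\eqref{sms} from a symmetry
is that the symmetry would also give $m_\mu = m_\tau$.
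Ferreira, Grimus, Jur\v{c}iukonis, and Lavoura~\cite{FGJL}
overcame it in a scotogenic model~\cite{ma2006},
where neutrino masses come from a loop of dark particles,
by using three Higgs doublets besides the inert one.
That solution is costly.
The extra scalars do not decouple,
so that masses above $600\,\mathrm{GeV}$ demand quartic couplings larger than ten.
There are flavour-changing neutral Yukawa interactions,
and the quark data could be fitted only at the $2\sigma$ level.
The other realizations of co-bimaximal mixing known to us
are not more economical.\footnote{The models of
refs.~\cite{GL2003,ma2017} have three Higgs doublets
and those of ref.~\cite{GL2017} have four.
One Higgs doublet is enough in the scotogenic model of ref.~\cite{ma2016},
but its dark sector contains an inert doublet, three Dirac singlets,
a charged scalar, a vector-like doublet, a Majorana singlet,
and three real scalars.
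One doublet is also enough in the seesaw model
of appendix~C of ref.~\cite{MN},
which employs three vector-like leptons and several scalar singlets.
Later scotogenic models~\cite{later}
use the groups $A_4$ or $\Delta(27)$ and many more fields.}

In this paper we obtain the predictions of ref.~\cite{FGJL}
with one Higgs doublet,
by adding just one vector-like charged lepton
to the fields of ref.~\cite{ma2006}.\footnote{The softly broken lepton numbers
and the non-standard $CP$ symmetry are taken from
refs.~\cite{GL2003,GL2001,FGJL}.
Vector-like leptons were used to split $m_\mu$ from $m_\tau$ in ref.~\cite{MN}.
One vector-like lepton with $CP$-breaking masses,
but without a $\mu$--$\tau$ symmetry,
was studied in ref.~\cite{CDN}.
What is new here is that a single mass term,
with no additional scalar or Yukawa coupling,
is able to lift the $\mu$--$\tau$ degeneracy while preserving equation~\eqref{sms}.}
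Section~\ref{model} contains the model,
the corrections to its predictions,
and the proof that it is minimal.
Quarks are incorporated in section~\ref{quarks}
and the scalars are discussed in section~\ref{Higgs}.
Our conclusions are in section~\ref{summary}.
Appendix~\ref{loops} gives the one-loop formulae that we need.
In appendix~\ref{sumrule} we derive a sum rule
for the quarks of ref.~\cite{FGJL}.

\section{The model for the lepton sector}
\label{model}

We keep the gauge group of the Standard Model (SM),
its leptons $D_{\alpha L}$ and $\alpha_R$ ($\alpha = e, \mu, \tau$),
and its Higgs doublet $\phi$,
with $\langle \phi^0 \rangle = v/\sqrt{2}$.
The dark sector consists of three singlets $\nu_{\alpha R}$
and of a doublet $\eta$ with zero vacuum expectation value;
we write $\tilde\eta = i \sigma_2 \eta^\ast$.
The only further fields are $E_L$ and $E_R$,
both with the gauge quantum numbers of the $\alpha_R$.

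All terms of dimension four are required to respect the following symmetries:
\begin{itemize}
\item A parity $\zz_2^{(\mathrm{dark})}$,
under which only $\eta$ and the $\nu_{\alpha R}$ are odd.
It is never broken.
\item The numbers $L_\alpha$,
carried by $D_{\alpha L}$, $\alpha_R$, and $\nu_{\alpha R}$,
and a number $X$,
carried only by $E_L$ and $E_R$.
They make the Yukawa couplings diagonal
and forbid all Yukawa couplings of $E$.
\item The $CP$ transformation
\be
\label{cp}
\psi \to i \gamma_0 C S\, \overline{\psi}^{\,T},
\qquad
E_{L,R} \to i \gamma_0 C\, \overline{E_{L,R}}^{\,T},
\qquad
\phi \to \phi^\ast,
\qquad
\eta \to \eta^\ast,
\ee
where $\psi$ is any of the flavour triplets
$D_L = (D_{\alpha L})$, $\ell_R = (\alpha_R)$, $\nu_R = (\nu_{\alpha R})$.
\end{itemize}
The most general Yukawa Lagrangian is then
\be
\label{yukawa}
\mathcal{L}_\mathrm{Yukawa} =
- \overline{\nu_R}\, \Delta\, \tilde\eta^\dagger D_L
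- \overline{\ell_R}\, Y \phi^\dagger D_L + \mathrm{H.c.},
\ee
with
\be
\Delta = \diag \left( f_1, f_2, f_2 \right),
\qquad
Y = \diag \left( y_e, y, y \right).
\ee
The four couplings are real.
Indeed,
$CP$ makes the first entries real
and the other two complex conjugates of each other;
we have removed the remaining phases
by opposite rephasings of the right-handed $\mu$ and $\tau$ fields,
which leave equation~\eqref{cp} unchanged.

The symmetries are broken softly,
in two different ways:
\begin{itemize}
\item The Majorana masses
\be
\label{majorana}
\mathcal{L}_\mathrm{Majorana} =
- \tfrac{1}{2}\, \overline{\nu_R}\, M_R\, C\, \overline{\nu_R}^{\,T}
+ \mathrm{H.c.},
\qquad
S M_R S = M_R^\ast,
\ee
violate the $L_\alpha$ but conserve $CP$ and $X$.
\item The Dirac masses
\be
\label{dirac}
\mathcal{L}_\mathrm{Dirac} =
- \overline{E_L} \left( M E_R + m\, \mu_R \right) + \mathrm{H.c.}
\ee
conserve $L_e$, $L_\mu + X$, and $L_\tau$.
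The term with $M$ is fully symmetric,
hence $M$ is real.
The term with $m$ is the only one that breaks $CP$.
It does so even though $m$ can be made real by rephasing $E$,
because its partner $\overline{E_L} \tau_R$ is absent.
\end{itemize}

Since both breakings have dimension three,
we must check that neither one contaminates the other.
In minimal subtraction,
the counterterms are polynomials in the mass parameters,
and they respect the symmetries of the dimension-four terms
if those parameters are treated as spurions~\cite{collins}.
Counterterms of dimension four contain no masses and are therefore symmetric.
Those of dimension three are linear in the fermion masses.
The gauge-invariant operators of dimension three are
$\overline{E_L} E_R$,
the three $\overline{E_L} \alpha_R$,
the six Majorana terms,
and their conjugates,
and these ten operators all have different charges $(L_e, L_\mu, L_\tau, X)$.
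Consequently,
\begin{enumerate}
\item there is no counterterm for $\overline{E_L} e_R$ or $\overline{E_L} \tau_R$,
as no mass parameter has the required charges;
\item the counterterms for $M_R$ and $M$ do not contain $m$,
so they conserve $CP$.
\end{enumerate}
Finally,
the only allowed operators of dimension two,
$\phi^\dagger \phi$ and $\eta^\dagger \eta$,
are symmetric.
Thus,
\emph{the form of equations~\eqref{yukawa}--\eqref{dirac}
is preserved by renormalization to all orders}.

We turn to the charged leptons.
The electron and the $\tau$ do not mix and have masses
$m_e = y_e v/\sqrt{2}$ and $m_\tau = y v/\sqrt{2}$.
The other mass terms are
\be
- \begin{pmatrix} \overline{\mu_L}, & \overline{E_L} \end{pmatrix}
\mathcal{N}
\begin{pmatrix} \mu_R \\ E_R \end{pmatrix} + \mathrm{H.c.},
\qquad
\mathcal{N} = \begin{pmatrix} m_\tau & 0 \\ m & M \end{pmatrix},
\ee
where we take $m$ and $M$ positive.
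Let $m_\mu < m_E$ be the singular values of $\mathcal{N}$.
The determinant and the trace of $\mathcal{N} \mathcal{N}^T$ give
$m_\mu m_E = m_\tau M$
and $m_\mu^2 + m_E^2 = m_\tau^2 + m^2 + M^2$,
whence
\be
\label{inverse}
M = \frac{m_\mu m_E}{m_\tau},
\qquad
m^2 = \frac{\left( m_E^2 - m_\tau^2 \right)
\left( m_\tau^2 - m_\mu^2 \right)}{m_\tau^2}.
\ee
Every spectrum with $m_\mu < m_\tau < m_E$ can therefore be obtained.
The smallness of $m_\mu / m_\tau = M / m_E$ is natural,
since for $M = 0$ one may freely rephase $E_R$.
Let $\theta$ be the mixing angle of the left-handed fields.
From $\left( \mathcal{N} \mathcal{N}^T \right)_{11} = m_\tau^2
= m_\mu^2 \cos^2\theta + m_E^2 \sin^2\theta$
we get the exact tree-level prediction
\be
\label{theta}
\sin^2\theta = \frac{m_\tau^2 - m_\mu^2}{m_E^2 - m_\mu^2}.
\ee
This is $3 \times 10^{-6}$ for $m_E = 1\,\mathrm{TeV}$.
The $W$ boson couples the physical $e$, $\mu$, and $\tau$
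to precisely the neutrinos of $D_{eL}$, $D_{\mu L}$, and $D_{\tau L}$,
respectively.
The mixing only multiplies the muon coupling by an overall factor $\cos\theta$.
So,
the basis of equation~\eqref{yukawa} is the flavour basis.

The neutrinos become massive at one loop.
That loop contains neither $E$ nor $\ell_R$,
and equation~\eqref{mloop} gives
\be
\label{mnu}
\mnu = \Delta\, M_R^\ast\, h \left( M_R M_R^\ast \right) \Delta,
\ee
where $h$ is a real function.
Because $S^2 = 1$ and $S \Delta S = \Delta = \Delta^\ast$,
\be
S \mnu S = \Delta\, M_R\, h \left( M_R^\ast M_R \right) \Delta = \mnu^\ast.
\ee
Thus,
\emph{lepton mixing is co-bimaximal for all values of the parameters}.

Conversely,
take any non-singular $\mnu$ obeying equation~\eqref{sms},
and define
\be
T = \frac{1}{\sqrt{2}}
\begin{pmatrix} \sqrt{2} & 0 & 0 \\ 0 & 1 & i \\ 0 & 1 & -i \end{pmatrix},
\qquad S T = T^\ast.
\ee
The matrix $K = T^T \Delta^{-1} \mnu \Delta^{-1} T$ is real and symmetric.
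The allowed $M_R$ are the matrices $T R T^T$ with $R$ real and symmetric,
and equation~\eqref{mnu} is equivalent to
\be
\label{K}
K = F(R), \qquad F(x) \equiv x\, h \left( x^2 \right).
\ee
The function $F$ is odd and continuous,
and it does not vanish identically (appendix~\ref{loops}),
so its range contains an interval around zero.
If $f_{1,2}$ are large enough for the eigenvalues of $K$ to lie in that interval,
one solves equation~\eqref{K} eigenvalue by eigenvalue.
Section~\ref{Higgs} shows that $f_{1,2} = 10^{-2}$ can be enough.
The model thus accommodates any $\theta_{12}$ and $\theta_{13}$,
either mass ordering,
and any signs $\epsilon_j^2$.

\subsection{Corrections to co-bimaximal mixing}
\label{corrections}

The deviations from equation~\eqref{u} are finite,
since they have no counterterms.
We now find the leading one.
Quarks may be ignored here:
at this order they enter only through the Higgs tadpole
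and the gauge-boson self-energies,
which are flavour-blind.

Suppose firstly that $y = 0$.
Then $\mu_R$ and $E_R$ have only gauge interactions,
and they may be rotated into each other in such a way that
equation~\eqref{dirac} becomes $- m_E \overline{E_L} E_R + \mathrm{H.c.}$
In terms of the rotated fields,
the whole Lagrangian is invariant under the transformation~\eqref{cp}.
Moreover,
$y \to -y$ is undone by a change of sign
of $\mu_R$, $\tau_R$, $E_L$, and $E_R$.
Hence equation~\eqref{sms} holds
\emph{to all orders in the gauge, quartic, and dark Yukawa couplings},
up to corrections of relative order
$y^2 / (16 \pi^2) \approx 7 \times 10^{-7}$ times logarithms.
We neglect these corrections,
and also those of order $\sin^2\theta$.

The mixing matrix is less well protected than $\mnu$,
because dark loops also rotate the charged leptons.
At one loop the kinetic term of the left-handed charged leptons is
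$\overline{\ell_L} \left( 1 + z \right) i \gamma^\mu \partial_\mu \ell_L$,
where $z$ is Hermitian and $S z S = z^\ast$.
The dark fermions do not couple to $\ell_R$,
so there is no flavour-changing one-loop correction to the mass term itself.
After the kinetic terms are normalized,
the $W$ couplings still have the form~\eqref{u},
by $CP$ invariance at $y = 0$.
However,
the squared mass matrix of the charged leptons has become
\be
\hat m^2 - \tfrac{1}{2} \left( z\, \hat m^2 + \hat m^2 z \right),
\qquad
\hat m = \diag \left( m_e, m_\mu, m_\tau \right).
\ee
To first order it is diagonalized by $1 + A$,
where
\be
A_{\alpha\beta} = - \frac{z_{\alpha\beta}}{2}\,
\frac{m_\alpha^2 + m_\beta^2}{m_\beta^2 - m_\alpha^2}
\qquad (\alpha \neq \beta),
\ee
and the mixing matrix gets multiplied from the left by $1 - A$.
Let $\rho_{\alpha\beta} = ( m_\alpha^2 + m_\beta^2 ) / | m_\alpha^2 - m_\beta^2 |$.
Using $z_{\tau e} = z_{\mu e}^\ast$ and $z_{\tau\mu} = z_{\mu\tau}^\ast$,
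we obtain
\be
\label{deviation}
\left| U_{\mu j} \right|^2 - \left| U_{\tau j} \right|^2 =
2 \rho_{\mu\tau}\, \mathrm{Re} \left( z_{\mu\tau} w_j^{\ast 2} \right)
- \left( \rho_{e\mu} - \rho_{e\tau} \right) u_j\,
\mathrm{Re} \left( z_{\mu e} w_j^\ast \right).
\ee
We drop the last term,
since $\rho_{e\mu} - \rho_{e\tau} \approx 2 m_e^2 / m_\mu^2 \approx 5 \times 10^{-5}$.
The deviation is then governed by the single number $z_{\mu\tau}$
of equation~\eqref{z}.

We read $\theta_{23}$ and $\delta$ off the moduli $|U_{\alpha j}|$.
In the standard parameterization,
\begin{align}
\left| U_{\mu 3} \right|^2 - \left| U_{\tau 3} \right|^2
&= - c_{13}^2 \cos 2\theta_{23},
\\
\left| U_{\mu 1} \right|^2 - \left| U_{\tau 1} \right|^2
&= \left( s_{12}^2 - c_{12}^2 s_{13}^2 \right) \cos 2\theta_{23}
+ s_{13} \sin 2\theta_{12} \sin 2\theta_{23} \cos\delta,
\end{align}
while $2 |w_3|^2 = c_{13}^2$ and $2 |w_1|^2 = s_{12}^2 + c_{12}^2 s_{13}^2$.
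Equations~\eqref{deviation} and~\eqref{zbound} then yield,
to first order,
\be
\label{bounds}
\left| \cos 2\theta_{23} \right| \le \varepsilon,
\qquad
\left| \cos\delta \right| \le \frac{\tan\theta_{12}}{s_{13}}\, \varepsilon
\approx 4.4\, \varepsilon,
\qquad
\varepsilon \equiv \frac{\rho_{\mu\tau} f_2^2}{32 \pi^2} \ln \frac{m_6}{m_4},
\ee
where $m_4$ and $m_6$ are the smallest and the largest dark-fermion masses
and $\rho_{\mu\tau} = 1.007$.
Even for $f_2 = 1$ and $m_6 / m_4 = 10^3$ one has only $\varepsilon \approx 0.02$.
The same rotation occurs in the model of ref.~\cite{FGJL},
where it was not considered.

\subsection{Minimality of the model}
\label{minimal}

Could one dispense with $E$?
It is known that \emph{unbroken} family symmetries
cannot produce realistic mixing patterns~\cite{LV},
but here arbitrary soft breaking must be allowed for.
Consider any renormalizable model with the SM gauge group such that
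\begin{itemize}
\item all fermions other than the SM ones are gauge singlets;
\item only one scalar with the quantum numbers of $\phi$
is even under $\zz_2^{(\mathrm{dark})}$,
the scalar content being otherwise arbitrary;
\item the charged-lepton masses arise at the tree level,
and $\mnu$ arises from one loop of dark particles;
\item the dimension-four couplings are restricted only by invariance
under some group $G$ of family and generalized $CP$ transformations,
while the soft terms may be restricted in any way
that does not involve those couplings.
\end{itemize}

Let $Y_a$ be the Yukawa matrices linking $D_L$ and $\ell_R$
to the various scalar doublets.
Under $G$ the doublets and the $\ell_R$ transform unitarily,
so $\sum_a Y_a^\dagger Y_a$ is an invariant Hermitian form on the $D_L$.
By dark parity,
that sum is just $Y^\dagger Y$.
Its eigenvalues are distinct,
hence the projector $P_\tau$ on the $\tau$ doublet
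is a polynomial in $Y^\dagger Y$ with real coefficients.
For real $d$,
the substitution
\be
\label{rescale}
D_L \to \left[ 1 + (d - 1) P_\tau \right] D_L
\ee
therefore commutes with all the elements of $G$,
including the $CP$ transformations.

Perform this substitution only in the Yukawa couplings of the singlet fermions.
The result is another allowed point of the same model,
with the same soft terms and the same $Y$.
Each external neutrino is attached to the dark loop through one of those couplings,
so $\mnu$ turns into
$\mathcal{M}(d) = \diag (1, 1, d)\, \mnu\, \diag (1, 1, d)$.
Now,
$(\mathcal{M}^\dagger \mathcal{M})_{\alpha\alpha}
= \sum_j m_j^2 |U_{\alpha j}|^2$,
and co-bimaximal mixing requires the vanishing of
\be
\label{poly}
\left( \mathcal{M}^\dagger \mathcal{M} \right)_{\tau\tau}
- \left( \mathcal{M}^\dagger \mathcal{M} \right)_{\mu\mu}
= d^4 \left| a_{\tau\tau} \right|^2 + d^2 \left| a_{e\tau} \right|^2
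- \left| a_{\mu\mu} \right|^2 - \left| a_{e\mu} \right|^2,
\ee
where $a_{\alpha\beta} = (\mnu)_{\alpha\beta}$.
Suppose that this vanishes at $d = 1$.
If $a_{\tau\tau} = a_{e\tau} = 0$,
then also $a_{e\mu} = 0$ and $\nu_e$ does not oscillate,
contrary to experiment.
Otherwise,
the right-hand side of equation~\eqref{poly} increases strictly for $d > 0$,
and mixing fails to be co-bimaximal for every positive $d \neq 1$.

Thus,
\emph{no model of this class enforces co-bimaximal mixing},
whatever its symmetries and however they are softly broken.
With tree-level charged-lepton masses,
one must add to the fields of ref.~\cite{ma2006}
either a second Higgs doublet
or a massive fermion with gauge quantum numbers.
Either addition has at least four physical degrees of freedom.
The field $E$ has exactly four,
so the bound is attained;
the two extra doublets of ref.~\cite{FGJL} have eight.
We do not claim that $E$ is the only way to attain it.

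\section{Extension of the model to the quark sector}
\label{quarks}

Our Higgs doublet is not interchanged with any other field,
so the $\mu$--$\tau$ symmetry imposes no relations on the quark Yukawa couplings.
The only issue is the origin of the phase in the CKM matrix $V$.
We give two options.

\subsection{Extension 1}

Let $CP$ act on the quarks in the standard way.
Then their Yukawa matrices are real and the QCD angle may be set to zero.
We treat the down-type quarks like the charged leptons,
adding one vector-like singlet $B$ with its own conserved number.
The terms
\be
- \overline{Q_L}\, \phi\, \Gamma\, n_R
- \overline{B_L} \left( M_B B_R + \sum_{k=1}^3 \kappa_k\, n_{Rk} \right)
+ \mathrm{H.c.}
\ee
have real $\Gamma$ and $M_B$.
The complex $\kappa_k$ break both $CP$ and the $B$ number softly.
This is the Nelson--Barr structure~\cite{NB} in the form of ref.~\cite{BBP}.
The $\kappa_k$ are the only mass parameters charged under the $B$ number,
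so they cannot appear in the counterterms for $M_B$,
$M_R$,
$M$,
or $m$.
The renormalization argument of section~\ref{model} remains valid.

For completeness we show that the quark data can always be reproduced;
a more general parameterization is in ref.~\cite{CN}.
Define $m_B^2 = M_B^2 + \sum_k |\kappa_k|^2$ and $x_k = \kappa_k^\ast / m_B$.
The light right-handed quarks are orthogonal
to the combination that pairs with $B_L$.
Up to relative corrections of order $m_b^2 / m_B^2$,
their squared mass matrix is therefore
\be
\label{Hd}
H_d = \frac{v^2}{2}\, \Gamma \left( 1 - x x^\dagger \right) \Gamma^T.
\ee
We choose the up-type mass matrix diagonal and positive.
We then need $H_d = V \diag ( m_d^2, m_s^2, m_b^2 )\, V^\dagger \equiv P + i Q$,
where $P$ is real, symmetric, and positive,
and $Q$ is real and antisymmetric.
There is a real orthogonal matrix $O$ such that
\be
O^T P^{-1/2} H_d\, P^{-1/2} O =
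\begin{pmatrix} 1 & 0 & 0 \\ 0 & 1 & i q \\ 0 & -i q & 1 \end{pmatrix},
\ee
with $0 \le q < 1$ because $H_d$ is positive.
Equation~\eqref{Hd} is solved by
\be
x = \sqrt{\frac{q}{1 + q}} \begin{pmatrix} 0 \\ 1 \\ i \end{pmatrix},
\qquad
\Gamma = \frac{\sqrt{2}}{v}\, P^{1/2} O\,
\diag \left( 1, \sqrt{1 + q}, \sqrt{1 + q} \right).
\ee
One has $x^\dagger x = 2 q / (1 + q) < 1$,
as required.
The norm of $\Gamma$ is below $2 m_b / v$ and $m_B$ is free,
so the flavour-changing couplings of $Z^0$ and of the Higgs boson
are suppressed by $m_b^2 / m_B^2$.

The determinant of the $4 \times 4$ down-type mass matrix
is proportional to $M_B \det\Gamma$.
It is real,
and it can be made positive by choosing the sign of the first column of $O$.
Hence the strong $CP$ phase vanishes at the tree level.
Its radiative corrections are finite;
for their size in Nelson--Barr models see ref.~\cite{VV}.

\subsection{Extension 2}

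One may instead add no field and keep the complex Yukawa matrices of the SM.
The quark sector is then exactly the standard one.
The numbers $L_\alpha$ and $X$ and the $\mu$--$\tau$ interchange
remain symmetries of all dimension-four terms,
but $CP$ does not.
In perturbation theory,
a $CP$-violating counterterm for $M_R$ must contain
a $CP$-odd flavour invariant of the quark Yukawa matrices.
All such polynomial invariants
are multiples of the Jarlskog determinant~\cite{JM},
which is of order $y_t^4 y_c^2 y_b^4 y_s^2 J \sim 10^{-24}$.
In this extension,
the condition on $M_R$ in equation~\eqref{majorana}
is stable only up to effects of that size.

\section{The scalar potential}
\label{Higgs}

The potential is that of the inert doublet model~\cite{inert}:
\begin{align}
V ={}& \mu_1\, \phi^\dagger \phi + \lambda_1 \left( \phi^\dagger \phi \right)^2
+ \mu_2\, \eta^\dagger \eta + \lambda_2 \left( \eta^\dagger \eta \right)^2
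\nonumber \\
&+ \lambda_3\, \phi^\dagger \phi\, \eta^\dagger \eta
+ \lambda_4 \left| \phi^\dagger \eta \right|^2
+ \xi \left[ \left( \phi^\dagger \eta \right)^2 + \mathrm{H.c.} \right],
\label{V}
\end{align}
with real coefficients.
We take
\be
\label{conditions}
\mu_1 < 0 < \mu_2,
\qquad
\lambda_{1,2} > 0,
\qquad
\lambda_3 \ge 0,
\qquad
\lambda_3 + \lambda_4 \ge 2 |\xi| > 0.
\ee
Since $0 \le |\phi^\dagger \eta|^2 \le \phi^\dagger \phi\, \eta^\dagger \eta$,
the second line of equation~\eqref{V} is non-negative.
Hence $V$ is bounded from below,
and its \emph{global} minimum is at $\eta = 0$, $v^2 = - \mu_1 / \lambda_1$.
Writing $\eta^0 = ( \varphi_1 + i \varphi_2 ) / \sqrt{2}$,
the squared masses are
\be
\label{masses}
m_h^2 = 2 \lambda_1 v^2,
\qquad
m_+^2 = \mu_2 + \frac{\lambda_3}{2}\, v^2,
\qquad
m_{\varphi_{1,2}}^2 = m_+^2 + \left( \frac{\lambda_4}{2} \pm \xi \right) v^2.
\ee
The conditions~\eqref{conditions} put no upper limit on $\mu_2$.
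The dark scalars may thus be heavy while all the quartic couplings are small.
The dark-matter candidates are the same as in ref.~\cite{ma2006}.

This is to be compared with the model of ref.~\cite{FGJL}.
In the notation of that paper,
one charged scalar has squared mass close to $(\lambda_5/2 - \lambda_2)\, v^2$,
so that $600\,\mathrm{GeV}$ corresponds to $\lambda_5 \approx 12$.
Such non-decoupling is typical of spontaneous $CP$ violation~\cite{light}.
At the fit displayed in their table~1,
the scalar scattering eigenvalue $\lambda_5 + 2 \lambda_6 + 6 |\lambda_7|$
equals $107$,
whereas tree-level unitarity limits it to $8\pi$~\cite{GI}.

In our model no alignment has to be arranged.
At the tree level,
$h$ has exactly the SM couplings to $W^\pm$, $Z^0$, $e$, $\tau$,
and the up-type quarks.
Its couplings to the down-type quarks are standard in extension~2,
and standard up to $m_b^2 / m_B^2$ in extension~1.
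In the muon sector,
$v\, \partial \mathcal{N} / \partial v = \diag (1, 0)\, \mathcal{N}$,
so the coupling to the muon is $\cos^2\theta$ times the SM one.

The distinctive signal is the heavy lepton.
For $m_E \gg v$,
its squared Yukawa coupling to $D_{\mu L}$ and $\phi$ is
$y^2 m^2 / m_E^2 \simeq 2 ( m_\tau^2 - m_\mu^2 ) / v^2$.
It decays to $W \nu_\mu$, $Z \mu$, and $h \mu$ in the usual proportion $2 : 1 : 1$,
and the sum of these widths depends on nothing but its mass:
\be
\Gamma_E \simeq \frac{m_\tau^2 - m_\mu^2}{8 \pi v^2}\, m_E.
\ee

As a benchmark,
take $m_E = 1\,\mathrm{TeV}$,
which gives $M \approx 59\,\mathrm{GeV}$,
$m \approx 998\,\mathrm{GeV}$,
and $\Gamma_E \approx 2\,\mathrm{MeV}$.
Take furthermore
\be
\mu_2 = (1\,\mathrm{TeV})^2, \quad
\lambda_1 = 0.13, \quad
\lambda_2 = \lambda_3 = 0.1, \quad
\lambda_4 = 0, \quad
\xi = 10^{-5},
\ee
and $f_1 = f_2 = 10^{-2}$.
By equation~\eqref{Fvalue},
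$f_2^2 F$ reaches $0.19\,\mathrm{eV}$.
Equation~\eqref{K} then has a solution
for every set of nonzero neutrino masses below that value.

\section{Conclusions}
\label{summary}

We have shown that co-bimaximal mixing can be enforced in the scotogenic model
without enlarging its scalar sector.
It is enough to add one vector-like charged lepton
and to let it mix with the muon through a mass term.
That term makes $m_\mu$ smaller than $m_\tau$
and leaves the one-loop neutrino mass matrix untouched.
The construction is closed under renormalization
and predicts the mixing angle of the new lepton.
Among scotogenic models with tree-level charged-lepton masses,
no lepton sector with fewer additional degrees of freedom
can enforce co-bimaximal mixing.
The corrections from the dark sector obey the bounds~\eqref{bounds}.

The model keeps the predictions of ref.~\cite{FGJL} for lepton mixing
and avoids the difficulties of that model.
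The Higgs boson is automatically standard,
the vacuum is the global minimum,
and heavy scalars do not need large couplings.
Any quark masses and CKM matrix can be reproduced,
whereas the quark sector fitted in ref.~\cite{FGJL}
is now excluded at the tree level (appendix~\ref{sumrule}).

The pattern of soft breaking is an assumption:
we have proved that it is stable,
but we have not derived it from a spontaneous breaking.
To keep $CP$ exact in all the dimension-four terms
we also needed one vector-like quark,
which in return makes the tree-level strong $CP$ phase vanish.
We have not studied the dark-matter abundance or the baryon asymmetry.

\appendix
\numberwithin{equation}{section}

\section{One-loop formulae}
\label{loops}

Let $W$ be unitary with
$W^\dagger M_R W^\ast = \widetilde m = \diag ( m_4, m_5, m_6 )$
and $0 < m_4 \le m_5 \le m_6$.
Then $M_R^\ast = W^\ast \widetilde m W^\dagger$
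and $M_R M_R^\ast = W \widetilde m^2 W^\dagger$.
The one-loop neutrino mass matrix is~\cite{ma2006,MP}
\be
\label{mloop}
\mnu = \Delta\, W^\ast\, \widetilde m\, h \left( \widetilde m^2 \right)
W^\dagger \Delta
= \Delta\, M_R^\ast\, h \left( M_R M_R^\ast \right) \Delta,
\ee
where
\be
h(s) = \frac{G ( m_{\varphi_1}^2 / s ) - G ( m_{\varphi_2}^2 / s )}{32 \pi^2},
\qquad
G(t) = \frac{t \ln t}{t - 1}.
\ee
The function $G$ is strictly increasing,
so $h$ is nonzero for $\xi \neq 0$.
As $s \to 0$,
$h$ tends to a constant;
hence $F(x) = x\, h(x^2)$ is continuous at the origin.
Let $m_\varphi^2$ be the mean of the $m_{\varphi_{1,2}}^2$.
From $G^\prime(1) = 1/2$ and equation~\eqref{masses},
to first order in $\xi$,
\be
\label{Fvalue}
F \left( m_\varphi \right) = \frac{\xi v^2}{32 \pi^2 m_\varphi}.
\ee

The left-handed charged leptons couple to $\eta^+$ and to the physical dark fermions
through the matrix $W^\dagger \Delta$.
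Their self-energy at small momentum has the off-diagonal elements
\be
\label{z}
z_{\alpha\beta} = - \frac{1}{32 \pi^2}
\left[ \Delta\, g \left( M_R M_R^\ast \right) \Delta \right]_{\alpha\beta},
\qquad
g(s) = \int_0^1 \mathrm{d}t\, 2 t\, \ln \left[ (1 - t)\, s + t\, m_+^2 \right].
\ee
The divergence and the scale of the logarithm
multiply the diagonal matrix $\Delta^2$ and drop out.
Since $0 < s\, g^\prime(s) < 1$,
the eigenvalues of $g ( M_R M_R^\ast )$ lie in an interval
of length at most $2 \ln ( m_6 / m_4 )$.
Subtracting the midpoint of that interval times the unit matrix,
one sees that no off-diagonal element exceeds half of that length.
Therefore,
\be
\label{zbound}
\left| z_{\mu\tau} \right| \le \frac{f_2^2}{32 \pi^2} \ln \frac{m_6}{m_4}.
\ee

\section{A sum rule for the three-doublet model}
\label{sumrule}

The quark sector fitted in ref.~\cite{FGJL} is their extension~2.
Its down-type Yukawa matrix is real.
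After diagonalizing it by real rotations,
the up-type mass matrix is
\be
M_p = \frac{1}{\sqrt{2}}\, \mathcal{C}\,
\diag \left( v_1^\ast, v_2^\ast, v_3^\ast \right),
\qquad
\mathcal{C}^\ast = \mathcal{C} S,
\qquad
\left| \frac{v_2}{v_3} \right| = \frac{m_\mu}{m_\tau} \equiv r.
\ee
Let $H = M_p M_p^\dagger = \mathcal{C} \Lambda\, \mathcal{C}^\dagger$,
with $\Lambda = \diag ( |v_1|^2, |v_2|^2, |v_3|^2 ) / 2$.
Then $H^\ast = \mathcal{C} S \Lambda S\, \mathcal{C}^\dagger$
and
\be
\mathrm{tr} \left( H^{-1} H^\ast \right)
= \mathrm{tr} \left( \Lambda^{-1} S \Lambda S \right) = 1 + r^2 + r^{-2}.
\ee
On the other hand,
$H = V^\dagger \diag ( m_u^2, m_c^2, m_t^2 )\, V$,
with $V$ the CKM matrix in some phase convention.
In terms of the symmetric unitary matrix $\Omega = V V^T$,
the trace equals $\sum_{i,j} ( m_j^2 / m_i^2 )\, |\Omega_{ij}|^2$,
where $i, j = u, c, t$.
Subtracting $\sum_{i,j} |\Omega_{ij}|^2 = 3$,
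we obtain the exact sum rule
\be
\label{rule}
\sum_{i < j} \omega_{ij}^2 \left| \Omega_{ij} \right|^2
= \left( \frac{1}{r} - r \right)^2,
\qquad
\omega_{ij} \equiv \frac{m_j}{m_i} - \frac{m_i}{m_j}.
\ee

We convert this into a bound that does not depend on phase conventions.
Rephase the rows of $V$ so that $\Omega_{uu}$ and $\Omega_{tt}$ are non-negative.
The imaginary part of the identity $V = \Omega V^\ast$ gives
\begin{align}
\left( 1 + \Omega_{tt} \right) \mathrm{Im}\, V_{tk}
&= \mathrm{Im} \left( \Omega_{ut} V_{uk}^\ast + \Omega_{ct} V_{ck}^\ast \right),
\label{imt} \\
\left( 1 + \Omega_{uu} \right) \mathrm{Im}\, V_{uk}
&= \mathrm{Im} \left( \Omega_{uc} V_{ck}^\ast + \Omega_{ut} V_{tk}^\ast \right).
\label{imu}
\end{align}
Consider the angle
$\alpha = \arg \left[ - V_{td} V_{tb}^\ast / ( V_{ud} V_{ub}^\ast ) \right]$
of the unitarity triangle.
Its sine is at most,
in modulus,
the sum of $|\mathrm{Im}\, V_{ik}| / |V_{ik}|$ over the four elements involved.
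By equations~\eqref{imt} and~\eqref{imu},
$N |\sin\alpha| \le \sum_{i<j} b_{ij} |\Omega_{ij}|$,
where $N = 1 + \min ( \Omega_{uu}, \Omega_{tt} )$ and
\begin{align}
b_{ct} &= \left| \frac{V_{cd}}{V_{td}} \right| + \left| \frac{V_{cb}}{V_{tb}} \right|,
\qquad
b_{uc} = \left| \frac{V_{cd}}{V_{ud}} \right| + \left| \frac{V_{cb}}{V_{ub}} \right|,
\nonumber \\
b_{ut} &= \left| \frac{V_{ud}}{V_{td}} \right| + \left| \frac{V_{ub}}{V_{tb}} \right|
+ \left| \frac{V_{td}}{V_{ud}} \right| + \left| \frac{V_{tb}}{V_{ub}} \right|.
\end{align}
The Cauchy--Schwarz inequality and equation~\eqref{rule} now yield
\be
\label{alpha}
\left| \sin\alpha \right| \le \frac{r^{-1} - r}{N}
\left( \sum_{i<j} \frac{b_{ij}^2}{\omega_{ij}^2} \right)^{1/2}.
\ee
Since $\omega_{ct}$ is the smallest of the $\omega_{ij}$,
the unitarity of $\Omega$ and equation~\eqref{rule} also give
$N \ge 1 + [ 1 - ( r^{-1} - r )^2 / \omega_{ct}^2 ]^{1/2}$.

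We use the running masses at $m_Z$~\cite{HZ},
\textit{viz.}\ $m_u = 1.23(21)\,\mathrm{MeV}$,
$m_c = 620(17)\,\mathrm{MeV}$,
$m_t = 168.26(75)\,\mathrm{GeV}$,
and $r^{-1} = 16.99$.
From ref.~\cite{PDG} we take
$|V_{ud}| = 0.97435$,
$|V_{ub}| = 0.003732$,
$|V_{cd}| = 0.22487$,
$|V_{cb}| = 0.04183$,
$|V_{td}| = 0.00858^{+0.00019}_{-0.00017}$,
$|V_{tb}| = 0.99912$,
and $J = 3.12 \times 10^{-5}$.
Then $N \ge 1.998$ and
\be
\frac{b_{ct}}{\omega_{ct}} = 0.0967,
\qquad
\frac{b_{uc}}{\omega_{uc}} = 0.0227,
\qquad
\frac{b_{ut}}{\omega_{ut}} = 0.0028,
\ee
so that
\be
\left| \sin\alpha \right| \le 0.84 \pm 0.03.
\ee
The error comes from adding in quadrature those of the inputs,
mainly $m_c$ and $|V_{td}|$.
The same data give $\sin\alpha = J / | V_{ud} V_{ub} V_{td} V_{tb} | = 1.00$.
The bound is thus violated by about five standard deviations,
and this tree-level conclusion does not depend on the scalar potential.

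The sum rule also accounts for the tension met in ref.~\cite{FGJL}.
Keeping only the largest term,
inequality~\eqref{alpha} reads
$J \lesssim ( m_\tau / m_\mu ) ( m_c / m_t )\, | V_{ud} V_{ub} V_{cd} V_{tb} | / 2$.
With the entries of their table~1,
the right-hand side is $2.7 \times 10^{-5}$,
which is just the value of $J$ at their best fit.

\end{document}
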